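\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\Lf}{\mathcal L}
\newcommand{\Lb}{\overline{\mathcal L}}
\newcommand{\Rc}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathsf T}
\newcommand{\ii}{\mathrm i}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
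\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\title{Elliptic Leaves of the Symplectic Groupoid\\ and the Cecotti--Vafa Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real unipotent upper-triangular $n\times n$ matrix $A$ is \emph{elliptic} if all eigenvalues of $A^{-1}A^{\T}$ lie on the unit circle. Cecotti and Vafa conjectured that the elliptic matrices form a connected set. Balnojan and Hertling sharpened this to two statements: up to signs, every elliptic matrix can be deformed with constant eigenvalues to a Toeplitz matrix of a special kind, and the spectral numbers of this Toeplitz matrix do not depend on the deformation. We prove the Cecotti--Vafa conjecture and the first statement for all $n$, and we disprove the second statement for every $n\ge5$. Moreover, we classify, up to signs, the connected components of all elliptic leaves of the Bondal Poisson bracket with simple eigenvalues. The proof treats $A+A^{\T}$ as a Gram matrix. This turns a leaf into a moduli space of Higgs bundles whose fixed loci are parametrized by Hessenberg varieties of isotropic flags.
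\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 53D30; 34M40; 14H60; 32S40

\section{Introduction}

Unipotent upper-triangular matrices entered the classification of two-dimensional $N=2$ supersymmetric theories in the work of Cecotti and Vafa \cite{CV}, where their entries count solitons. This paper settles a conjecture made there about the topology of the set of admissible matrices, together with its refinement by Balnojan and Hertling \cite{BH}.

Write $\A_n$ for the set of real unipotent upper-triangular $n\times n$ matrices, and put
\[
\chi_A(\lambda)=\det\bigl(A+\lambda A^{\T}\bigr),\qquad \Lf_\chi=\{A\in\A_n\mid \chi_A=\chi\}.
\]
The polynomial $\chi_A$ is monic and reciprocal, i.e., $\chi_A(\lambda)=\lambda^n\chi_A(1/\lambda)$. Its roots are the eigenvalues of $-A^{-1}A^{\T}$. Its coefficients are Casimirs of the Poisson bracket induced on $\A_n$ by Bondal's symplectic groupoid \cite{Bondal}, so $\Lf_\chi$ is a union of symplectic leaves. For brevity we call $\Lf_\chi$ itself a \emph{leaf}. A leaf and its points are \emph{elliptic} if all roots of $\chi$ lie on the unit circle. Jordan blocks are allowed.

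Let $\U_n$ be the set of elliptic matrices; it is denoted $T(n,\R)$ in \cite{BH}. Cecotti and Vafa proposed to recover the charges of a theory by joining its matrix to the identity inside $\U_n$ and following the arguments of the eigenvalues. In this connection they conjectured that $\U_n$ is connected (see the discussion in \cite[Section~1]{BH}). Already $\U_3=\{0\le x^2+y^2+z^2-xyz\le4\}$ is only barely connected. It consists of a convex body and four unbounded pieces, each attached to the body at a single point.

The \emph{sign group} $G$ of diagonal matrices with entries $\pm1$ acts on every leaf by conjugation. We put $\Lb_\chi=\Lf_\chi/G$. An \emph{eigenvalue stratum} is the preimage in an elliptic leaf $\Lf_\chi$ of a connected component of $\Lb_\chi$. Balnojan and Hertling compare the strata with the following Toeplitz matrices, which also occur as Stokes matrices of the $tt^*$-Toda equations \cite{Hor}. For $0\le\beta_1\le\dots\le\beta_n\le1$ with $\beta_j+\beta_{n+1-j}=1$, form the real reciprocal polynomial and the matrix
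\begin{equation}\label{eq:HOR}
p(t)=\prod_{j=1}^n\bigl(t-e^{2\pi\ii\beta_j}\bigr)=\sum_{l=0}^np_lt^l,\qquad A_{ij}=p_{j-i}\quad(i\le j).
\end{equation}
These are the \emph{HOR matrices} of the first kind in the terminology of \cite{BH}. The \emph{spectral numbers} of \eqref{eq:HOR} are the numbers $n\beta_j-j+\frac12$, taken as a multiset.

\begin{Conjecture}[{\cite[Conjecture~1.6]{BH}}]\label{con:BH}
(a) Every eigenvalue stratum contains a matrix \eqref{eq:HOR}.
(b) HOR matrices in the same eigenvalue stratum have the same spectral numbers.
\end{Conjecture}

Part (a) implies the Cecotti--Vafa conjecture, and the two parts together would define spectral numbers for all elliptic matrices. Both parts are verified in \cite{BH} for $n\le3$. To our knowledge, these statements and the connectedness of $\U_n$ were open for general $n$.

\begin{Definition}\label{def:spectrum}
A \emph{spectrum} is a vector $\alpha\in\R^n$ with $\alpha_j+\alpha_{n+1-j}=0$ and $0\le\alpha_{j+1}-\alpha_j\le1$. We denote by $A(\alpha)$ the matrix \eqref{eq:HOR} with $\beta_j=(j-\frac12-\alpha_j)/n$. Its spectral numbers are $\alpha_1,\dots,\alpha_n$. A spectrum is \emph{generic} if the $\alpha_j$ are distinct modulo $\Z$. It is \emph{reduced} if it is generic and
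\begin{equation}\label{eq:index}
I_m(\alpha):=\#\{i<j\mid m<\alpha_i+\alpha_j<m+1\}-\#\{j\mid 2\alpha_j>m+1\}
\end{equation}
vanishes for every even $m\ge2$.
\end{Definition}

We prove that, for every $n$ and arbitrary eigenvalues, each eigenvalue stratum contains a matrix $A(\alpha)$. This establishes Conjecture~\ref{con:BH}(a) and the Cecotti--Vafa conjecture (Theorem~\ref{thm:connected}). If the eigenvalues are simple, we prove that each stratum contains exactly one matrix $A(\alpha)$ with reduced $\alpha$ (Theorem~\ref{thm:classification}). Such a leaf has $2$, $4$, $7$ and $17$ strata for $n=3,4,5$ and $6$. Generic spectra that are not reduced exist for all $n\ge5$, so Conjecture~\ref{con:BH}(b) fails for all these $n$ (Corollary~\ref{cor:false}).

Our setting resembles the description of geometric leaves in \cite{GL}, which builds on \cite{ChF}; see also \cite{FW}. There $A+A^{\T}$ is the Gram matrix of $n$ holonomies in the four-dimensional space of $2\times2$ matrices, and the corresponding leaves are studied as moduli of hyperbolic surfaces. We also use the Gram matrix, with no bound on its rank. As in \cite{Dub,Ug}, the reflections in the $n$ vectors define a flat orthogonal bundle on a sphere with $n$ orbifold points of order two. The harmonic metric of this bundle takes the place of the hyperbolic metric.

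Several further ideas are borrowed. Counting components by rescaling the Higgs field is Hitchin's method \cite{H87,H92}, and deformation to a variation of Hodge structure is due to Simpson \cite{S92}. Hessenberg varieties arise from torus actions on affine Springer fibers and Hitchin fibers in \cite{GKM,OY}, and those attached to pencils of quadrics are studied in \cite{CVX}. Our passage from Hodge bundles to flags is an elementary analogue of the Fourier--Laplace transform of \cite{Sab}.

In Section~\ref{sec:gram}, we recall the reflection representation of a Gram matrix. In Section~\ref{sec:simple}, we show that matrices with simple eigenvalues are dense in $\U_n$, and in Section~\ref{sec:higgs}, we introduce Higgs bundles. In Section~\ref{sec:flag}, we describe the fixed points of the rescaling by a condition on isotropic flags (the \emph{flag condition}), which we solve in Section~\ref{sec:solve}. Section~\ref{sec:components} contains the main theorems and the cases $n=3,4,5,6$. A dimension count and a uniform estimate are placed in two appendices.

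The cases $n\le2$ are immediate, so we assume $n\ge3$ throughout.

\section{Gram matrices and reflection representations}\label{sec:gram}

\subsection{Preliminaries}

Let $A$ be a unipotent upper-triangular matrix, possibly complex. We regard $Q=A+A^{\T}$ as the Gram matrix of the standard basis $e_1,\dots,e_n$ of $\C^n$. The reflections $s_j(v)=v-Q(e_j,v)e_j$ satisfy the classical identities
\begin{equation}\label{eq:coxeter}
s_1s_2\cdots s_n=-A^{-1}A^{\T},\qquad \tr(s_is_j)=n-4+A_{ij}^2\quad(i<j).
\end{equation}
Let $\rho_A$ be the representation $\gamma_j\mapsto s_j$ of the free group on $\gamma_1,\dots,\gamma_n$. The \emph{graph} of $A$ has vertices $1,\dots,n$ and an edge $ij$ for each $i<j$ with $A_{ij}\ne0$. We call $A$ \emph{indecomposable} if its graph is connected.

\begin{Definition}
A monic reciprocal polynomial $\chi$ is \emph{simple} if its roots are distinct and lie on the unit circle. It is \emph{torsion} if it is simple and its roots are roots of unity.
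\end{Definition}

The multiplicity of $1$ as a root of a reciprocal polynomial is even, so $\chi(1)\ne0$ for simple $\chi$. For such $\chi$ of degree $n$, let $M_\chi$ be the character variety of semisimple $n$-dimensional complex representations with the following two properties: each $\gamma_j$ acts by an involution with one-dimensional $(-1)$-eigenspace, and $\gamma_1\cdots\gamma_n$ has characteristic polynomial $\chi$.

\begin{Lemma}\label{lem:gram}
Let $\chi$ be simple, and let $A$ be a complex unipotent upper-triangular matrix with $\chi_A=\chi$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The representation $\rho_A$ is a direct sum of pairwise nonisomorphic irreducible self-dual representations, one for each component of the graph of $A$.
\item[$(2)$] Every self-dual point of $M_\chi$ equals $\rho_A$ for such a matrix $A$, which is unique up to $G$.
\item[$(3)$] The matrix $A$ is real if and only if $\rho_A$ preserves a Hermitian form $\eta$ with $\eta(e_j,e_j)>0$ for all $j$.
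\item[$(4)$] The map $\Lb_\chi\to M_\chi$ is a closed topological embedding.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $\det Q=\chi(1)\ne0$, and the components of the graph give an invariant orthogonal decomposition. A nonzero invariant subspace of a summand is not orthogonal to some $e_j$. It therefore contains $e_j$, then the neighbors of $e_j$, and so on. Different generators act nontrivially on different summands.

(2) Write $\rho(\gamma_j)=1-v_j\otimes\ell_j$ with $\ell_j(v_j)=2$. The image of the invertible operator $\rho(\gamma_1\cdots\gamma_n)-1$ lies in the span of the $v_j$, so they form a basis. Let $b$ be an invariant nondegenerate bilinear form. The two eigenspaces of $\rho(\gamma_j)$ are $b$-orthogonal in either order. Hence we may normalize $b(v_j,v_j)=2$, and then $b(v_j,\cdot)=b(\cdot,v_j)=\ell_j$. Thus the Gram matrix of $b$ has the form $A+A^{\T}$.

An isomorphism $\rho_A\cong\rho_{A'}$ is a diagonal matrix $(d_j)$ with $Q'_{ij}=d_iQ_{ij}/d_j$. Symmetry forces $d_i=\pm d_j$ along each edge, so $A'\in G\cdot A$.

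(3) If $A$ is real, take the Hermitian extension of $Q$. Conversely, invariance of $\eta$ gives $Q_{ij}\eta(e_i,e_i)=2\eta(e_j,e_i)=\overline{Q_{ij}}\,\eta(e_j,e_j)$. So $Q_{ij}$ is a positive multiple of its conjugate, and is real.

(4) The map is continuous, injective by (2), and proper by \eqref{eq:coxeter}.
\end{proof}

We regard $\Lb_\chi$ as a subset of $M_\chi$ from now on.

\subsection{The matrices $A(\alpha)$}

Let $\Pi e_j=e_{j+1}$, with indices modulo $n$.

\begin{Lemma}\label{lem:toeplitz}
For $A=A(\alpha)$, the operator $\Pi$ preserves $Q$, the characteristic polynomial of $s_1\Pi$ is $p$, and
\[
\chi_{A(\alpha)}(\lambda)=\chi_\alpha(\lambda):=\prod_{j=1}^n\bigl(\lambda+e^{2\pi\ii\alpha_j}\bigr).
\]
If $\alpha$ is generic, then $\chi_\alpha$ is simple and $A(\alpha)$ is indecomposable.
\end{Lemma}

\begin{proof}
Since $p_l=p_{n-l}$, the matrix $Q$ is circulant. Hence $\Pi s_j\Pi^{-1}=s_{j+1}$ and $(s_1\Pi)^n=s_1\cdots s_n$. The formula for the determinant of a rank-one perturbation gives
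\[
\det(t-s_1\Pi)=(t^n-1)\bigl(1+Q\bigl(e_1,\Pi(t-\Pi)^{-1}e_1\bigr)\bigr)=t^n-1+\sum_{l=1}^nQ\bigl(e_1,\Pi^le_1\bigr)t^{n-l}=p(t).
\]
So the roots of $\chi_A$ are $e^{2\pi\ii n\beta_j}=-e^{-2\pi\ii\alpha_j}$. If the circulant graph of $A$ is disconnected, then $p$ is a polynomial in $t^d$ for a divisor $d>1$ of $n$. In that case two roots of $p$ have the same $n$th power.
\end{proof}

\section{Description of the leaves with simple eigenvalues}\label{sec:simple}

Every real matrix $B$ with positive leading principal minors can be written as $B=P^{\T}AP$, where $A\in\A_n$ and $P$ is upper-triangular. Indeed, if $B=LDR$ is the Gauss decomposition, take $P=D^{1/2}L^{\T}$. The matrix $A$ depends smoothly on $B$, equals $B$ if $B\in\A_n$, and $A^{-1}A^{\T}$ is conjugate to $B^{-1}B^{\T}$. To perturb a point of $\A_n$, it is therefore enough to perturb the underlying bilinear form.

\begin{Lemma}\label{lem:dense}
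The matrices with simple $\chi_A$ form an open subset of $\A_n$ that is dense in $\U_n$. On this subset, $A\mapsto\chi_A$ is a submersion to the space of real monic reciprocal polynomials of degree $n$.
\end{Lemma}

\begin{proof}
Let $A\in\U_n$, let $\kappa=A^{-1}A^{\T}$, and write $A=q+\omega$ with $q$ symmetric and $\omega$ skew-symmetric. Split $\R^n=V_1\oplus V_2$, where $V_2$ is the generalized $(-1)$-eigenspace of $\kappa$ and $V_1$ is its invariant complement. Since $\kappa$ is an isometry of $A$, the two summands are orthogonal in either order. The form $q$ is nondegenerate on $V_1$, and $\omega$ is nondegenerate on $V_2$. Hence
\[
A|_{V_1}=q(1+Y_1),\qquad A|_{V_2}=\omega(1+Y_2),\qquad \kappa|_{V_i}=(-1)^{i-1}(1+Y_i)^{-1}(1-Y_i),
\]
where $Y_1\in\mathfrak{so}(V_1,q)$ and $Y_2\in\mathfrak{sp}(V_2,\omega)$ have purely imaginary spectrum. The determinants of $A$, $1+Y_1$, $1+Y_2$ and $\omega|_{V_2}$ are positive. Therefore the negative index of $q|_{V_1}$ is even. It follows that in each of the two Lie algebras a maximal compact torus acts by independent rotations in $\lfloor\frac12\dim V_i\rfloor$ planes.

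Let $Y_i=Y_s+e$ be the Jordan decomposition. If $e\ne0$, the Jacobson--Morozov theorem gives an $\mathfrak{sl}_2$-triple $(e,h,f)$ in the centralizer of $Y_s$. For $\epsilon>0$, the element $Y_s+e-\epsilon f$ is semisimple with imaginary spectrum, so it lies in a maximal compact torus. A small change of its rotation angles makes all eigenvalues of $\kappa$ distinct. This proves density.

If $\chi_A$ is simple, then $V_2=0$, and the $\lfloor n/2\rfloor$ rotation angles of $Y_1$ are local coordinates on the space of polynomials. Varying them gives a smooth local section of $A\mapsto\chi_A$ through $A$, and shows that all nearby polynomials are simple.
\end{proof}

\begin{Corollary}\label{cor:approx}
Every $A\in\U_n$ is a limit of indecomposable matrices $A_\nu$ with torsion $\chi_{A_\nu}$.
\end{Corollary}

\begin{proof}
The indecomposable matrices are open and dense in $\A_n$, a submersion is open, and torsion polynomials are dense among simple ones.
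\end{proof}

\begin{Corollary}\label{cor:codim}
If $\chi$ is simple, then $\Lf_\chi$ is a manifold, and each of its components remains connected after the decomposable matrices are removed.
\end{Corollary}

\begin{proof}
The decomposable matrices form a finite union of affine subspaces $\A_k\times\A_{n-k}$ of codimension $k(n-k)\ge2$. On such a subspace the rotation angles of the two blocks vary independently, so the restriction of $A\mapsto\chi_A$ is still a submersion along $\Lf_\chi$. The subspace therefore meets $\Lf_\chi$ transversally.
\end{proof}

\section{Higgs bundles and a complex structure on real leaves}\label{sec:higgs}

In Sections~\ref{sec:higgs}--\ref{sec:solve} we fix a torsion polynomial $\chi$ whose roots are $N$th roots of unity, $N\ge3$. Put $\zeta=e^{2\pi\ii/n}$ and $u_j=\zeta^j$. Let $X$ be the sphere with coordinate $x$, with orbifold points of order $2$ at $u_1,\dots,u_n$ and of order $N$ at $\infty$. The map $z=x^n$ makes $X$ a cyclic covering of the orbifold $X'$ with points of orders $n$, $2$, $nN$ at $z=0,1,\infty$. We choose standard generators
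\[
\pi_1(X')=\bigl\langle\sigma,\gamma_1\bigm|\sigma^n=\gamma_1^2=(\gamma_1\sigma)^{nN}=1\bigr\rangle,\qquad \gamma_j=\sigma^{j-1}\gamma_1\sigma^{1-j}.
\]
Then $\pi_1(X)$ is generated by the $\gamma_j$, with relations $\gamma_j^2=(\gamma_1\cdots\gamma_n)^N=1$. Thus $M_\chi$ is a union of components of the character variety of $\pi_1(X)$.

A \emph{Higgs bundle} on an orbifold with canonical bundle $K$ is a holomorphic orbifold bundle $E$ with a holomorphic map $\phi\colon E\to E\otimes K$. The following results are proved in \cite{Cor,Don,H87,S92,S94}. The orbifold case is their equivariant version on a finite Galois covering; see \cite{S11}, and see \cite{Y93,Y95} for the moduli spaces in the equivalent parabolic language.

\begin{Theorem}\label{thm:NAH}
The following statements hold on a compact hyperbolic orbifold Riemann surface.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] Semisimple representations are equivalent to polystable Higgs bundles of degree zero, compatibly with duals and coverings. Irreducible representations correspond to stable Higgs bundles, and local monodromies correspond to the isotropy actions on the fibers. The flat connection is $\nabla_h+\phi+\phi^*$, where $\nabla_h$ is the Chern connection of a harmonic metric $h$. This metric minimizes the energy among metrics on the flat bundle, and its suitably normalized energy is $\|\phi\|_{L^2}^2$.
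\item[$(2)$] The character variety is homeomorphic to the quasi-projective coarse moduli space of semistable Higgs bundles. Its stable locus is smooth, with tangent spaces $\HH^1(\End E\to\End E\otimes K)$. The action $t\cdot(E,\phi)=(E,t\phi)$ of $\C^*$ is algebraic, and every orbit has a limit as $t\to0$.
\item[$(3)$] The energy is continuous. Along the orbit of a stable point that is not fixed, it is strictly increasing in $t>0$.
\item[$(4)$] A stable fixed point has a grading $E=\bigoplus E^k$ with $\phi(E^k)\subset E^{k+1}\otimes K$, unique up to a shift. The Hermitian form $\bigoplus(-1)^kh|_{E^k}$ is flat, and the energy is a universal constant times $\sum k\deg E^k$.
\end{enumerate}
\end{Theorem}

We give $M_\chi$ the algebraic structure and the $\C^*$-action of Theorem~\ref{thm:NAH}(2). Let $\Rc\subset\Lb_\chi$ be the set of classes of indecomposable matrices.

\begin{Lemma}\label{lem:R}
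The set $\Rc$ is a union of connected components of the set of stable points fixed by the two involutions $(E,\phi)\mapsto(E^*,-\phi^{\T})$ and $(E,\phi)\mapsto(E,-\phi)$. In particular, $\Rc$ is a smooth quasi-projective variety preserved by $\C^*$.
\end{Lemma}

\begin{proof}
The two involutions send $\rho$ to its dual and to its Hermitian dual. By Lemma~\ref{lem:gram}, their common stable fixed points are the representations $\rho_A$, with $A$ complex and indecomposable, that preserve a nonzero Hermitian form $\eta$. This form is nondegenerate and unique up to a real factor. Since $e_j$ spans an eigenspace of the isometric involution $s_j$, we have $\eta(e_j,e_j)\ne0$. So the signs of the numbers $\eta(e_j,e_j)$, taken up to a common sign, are locally constant. By Lemma~\ref{lem:gram}(3), the set $\Rc$ is the locus where they all agree. The last claim follows because the involutions are algebraic and commute with each other and with $\C^*$.
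\end{proof}

\begin{Definition}
A \emph{Hodge point} is a self-dual point of $M_\chi$ fixed by $\C^*$. It need not be stable.
\end{Definition}

\begin{Lemma}\label{lem:hodge}
Every Hodge point $(E,\phi)$ belongs to $\Lb_\chi$. It has a unique grading with $\phi(E^k)\subset E^{k+1}\otimes K$ for which the $(-1)$-eigenline of the isotropy action at every $u_j$ lies in $E^0$. It also has a nondegenerate holomorphic symmetric form $b$ that pairs $E^k$ with $E^{-k}$ and makes $\phi$ skew-symmetric.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:gram}, the point is $\rho_A$ with $A$ complex, and $Q$ corresponds to a form $b$. The irreducible summands are distinguished by their local monodromies, so each is fixed by $\C^*$. Consider one summand, and shift its grading so that one of its $(-1)$-eigenlines lies in degree $0$. The dual grading, transported by $b$, has the same property, and so coincides with the original one. Thus $b$ pairs $E^k$ with $E^{-k}$. The other $(-1)$-eigenlines are homogeneous and nonisotropic, so they also lie in degree $0$. The flat Hermitian form of Theorem~\ref{thm:NAH}(4) is therefore positive on every $e_j$, and $A$ is real by Lemma~\ref{lem:gram}(3).
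\end{proof}

\section{Description of Hodge points: Flag condition}\label{sec:flag}

Let $s\ne0$ be a rational section of an orbifold bundle on $X$. Using any smooth orbifold metric, we define $\ord_us$ and $d(s)$ by
\[
|s|\asymp|x-u|^{\ord_us}\quad(x\to u),\qquad |s|\asymp|x|^{d(s)}\quad(x\to\infty).
\]
The orders lie in $\frac12\Z$ at the points $u_j$ and in $\Z$ at other finite points, and $d(s)\in\frac1N\Z$. Conversely, an orbifold bundle is specified by a bundle on $\PP^1$, flags in its fibers at the orbifold points, and exponents attached to the steps of these flags. We write $\phi=y\,dx$. Holomorphy of $\phi$ at the orbifold points means that
\begin{equation}\label{eq:holo}
\ord_{u_j}(ys)\ge\ord_{u_j}s-\tfrac12,\qquad d(xys)<d(s).
\end{equation}
For a point of $M_\chi$, the numbers $e^{2\pi\ii d(s)}$ are the roots of $\chi$. In particular, $d(s)$ is never an integer.

\begin{Definition}\label{def:exponents}
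The \emph{exponents} $\alpha_1<\dots<\alpha_n$ of a Hodge point are the numbers $k+\frac12+c$, where $k\in\Z$ and $c$ runs over the values in $(-1,0)$ taken by $d$ on sections of $E^k$.
\end{Definition}

The exponents satisfy $\chi_\alpha=\chi$, so they are distinct modulo $\Z$. The form $b$ matches $(k,c)$ with $(-k,-1-c)$, so $\alpha_j+\alpha_{n+1-j}=0$.

Let $W=\C^n$ carry the symmetric form $\langle\cdot,\cdot\rangle$ with orthonormal basis $\varepsilon_1,\dots,\varepsilon_n$, and let $U\varepsilon_j=u_j\varepsilon_j$. The group $G$ is the centralizer of $U$ in $\mathrm O(W)$. We will repeatedly use the fact that \emph{an isotropic subspace contains no eigenvector of $U$}.

\begin{Definition}
For a complete flag $F_1\subset\dots\subset F_n=W$ and $a\in\R$, put $F(a)=F_i$, where $i=\#\{j\mid\alpha_j\le a\}$. The flag satisfies the \emph{flag condition} if
\begin{equation}\label{eq:flag}
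F_{n-i}=F_i^\perp\quad\text{for all }i,\qquad UF(a)\subset F(a+1)\quad\text{for all }a.
\end{equation}
We denote the variety of such flags by $Z_\alpha$.
\end{Definition}

\subsection{From a Hodge point to a flag}

\begin{Lemma}\label{lem:toflag}
The exponents $\alpha$ of a Hodge point form a generic spectrum. The Hodge point, together with the form $b$, determines a flag in $Z_\alpha$ up to the action of $G$.
\end{Lemma}

\begin{proof}
The representation $\rho$ is self-dual and has no invariant vectors, so $H^0(X,\rho)=H^2(X,\rho)=0$. Its Euler characteristic is $2n$ minus the codimensions of the local invariants. These codimensions are $1$ at each $u_j$ and $n$ at $\infty$. Hence $H^1(X,\rho)=0$ as well. The groups $H^i(X,\rho)$ are the hypercohomology groups of $E\to E\otimes K$ \cite[Lemma~2.2]{S92}. Therefore $\phi$ induces isomorphisms $H^i(E^{k-1})\to H^i(E^k\otimes K)$ for all $i$ and $k$.

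For $k\le0$, let $V^k$ be the vector bundle on $\PP^1$ whose local sections are the sections of $E^k$ with $\ord\ge-\frac12$ at finite points and $d<0$ at infinity. For $k<0$ this is the sheaf of holomorphic sections of $E^k$. For $k\le0$, multiplication by $dx$ identifies $V^k(-\infty)$ with the sheaf of holomorphic sections of $E^k\otimes K$. We obtain isomorphisms
\begin{equation}\label{eq:iso}
y\colon\ H^i\bigl(V^{k-1}\bigr)\longrightarrow H^i\bigl(V^k(-\infty)\bigr),\qquad k\le0.
\end{equation}
If $H^1(V^{k-1})=0$, then $H^1(V^k(-\infty))=0$. This means that $V^k$ is a sum of line bundles of nonnegative degree, and then $H^1(V^k)=0$. By induction, all $V^k$ with $k\le0$ are such sums.

The quotient of $V^0$ by the sheaf of holomorphic sections of $E^0$ has length one at each $u_j$. It carries the operator of multiplication by $x$ and the nondegenerate form $\sum_j\Res_{u_j}b(s,t)\,dx$. So it can be identified with $(W,U,\langle\cdot,\cdot\rangle)$, uniquely up to $G$. Let $\pi_0\colon H^0(V^0)\to W$ be the projection. If $\pi_0(s)=0$, then for every $t\in H^0(V^0)$ the function $b(s,t)$ has no finite poles and vanishes at infinity. Since $V^0$ is globally generated, this gives $s=0$. Together with \eqref{eq:iso}, this shows that all the maps
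\[
\pi_k\colon\ H^0\bigl(V^k\bigr)\to W,\qquad \pi_k(s)=\pi_0\bigl(y^{-k}s\bigr),\qquad k\le0,
\]
are injective. For $k\le0$ and $k-\frac12\le a\le k+\frac12$, we put
\begin{equation}\label{eq:F}
F(a)=\pi_k\bigl\{s\in H^0\bigl(V^k\bigr)\bigm| d(s)\le a-k-\tfrac12\bigr\}.
\end{equation}
By \eqref{eq:iso}, the two definitions at a half-integer agree. The space $H^0(V^k)$ surjects onto the fiber of $V^k$ at infinity, so $\dim F(a)=\#\{j\mid\alpha_j\le a\}$.

Suppose that $|a|<\frac12$ and that $a$ is not an exponent. If $\pi_0(s)\in F(a)$ and $\pi_0(t)\in F(-a)$, then $d(s)+d(t)<-1$. Hence the sum of the finite residues of $b(s,t)\,dx$ is zero. Comparing dimensions, we get $F(-a)=F(a)^\perp$. The subspaces \eqref{eq:F} therefore extend uniquely to a complete flag with $F_{n-i}=F_i^\perp$.

For $k<0$ we have $\pi_{k+1}(xys)=U\pi_k(s)$. So \eqref{eq:holo} gives $UF(a)\subset F(a+1)$ for $a\le-\frac12$. Since $U$ is self-adjoint, passing to orthogonal complements gives the same inclusion for $a>-\frac12$.

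Finally, suppose that $\alpha_{i+1}-\alpha_i>1$. By symmetry we may take $i\le n/2$. Then $F_i$ is nonzero, isotropic and $U$-invariant, which is impossible.
\end{proof}

\subsection{From a flag to a Higgs bundle}

\begin{Lemma}\label{lem:fromflag}
Let $\alpha$ be a spectrum with $\chi_\alpha=\chi$. There is a $G$-equivariant algebraic family of graded Higgs bundles $E(F)$, $F\in Z_\alpha$, with the isotropy actions prescribed by $M_\chi$. It carries a holomorphic symmetric form $b$, possibly degenerate, for which $\phi$ is skew-symmetric. If $F$ is the flag of a Hodge point, then $E(F)$ with its form is isomorphic to that point.
\end{Lemma}

\begin{proof}
Put $W_k=F(k+\frac12)$. For $k\le0$ define $V^k$ by the exact sequence
\begin{equation}\label{eq:resolution}
0\longrightarrow W_{k-1}\otimes\mathcal O(-\infty)\xrightarrow{\ x-U\ }W_k\otimes\mathcal O\longrightarrow V^k\longrightarrow0.
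\end{equation}
The subspace $W_{k-1}$ is isotropic, so the first map is injective on every finite fiber. At infinity it is the inclusion. Thus $V^k$ is a vector bundle with fiber $W_k/W_{k-1}$ at infinity. A local section whose value at infinity is nonzero and is represented by a vector of $F_i\setminus F_{i-1}$ is assigned $d=\alpha_i-k-\frac12$.

The functional $\langle\cdot,\varepsilon_j\rangle$ descends to the fiber of $V^0$ at $u_j$. It is nonzero there, because $\varepsilon_j\notin W_{-1}=W_0^\perp$. We assign order $-\frac12$ to the vectors outside its kernel and order $0$ to the nonzero vectors in its kernel. These data define orbifold bundles $E^k$ for $k\le0$.

The inclusions $W_{k-1}\subset W_k$ induce maps $y\colon V^{k-1}\to V^k$, and $xy$ is induced by $U$. The flag condition gives $d(xys)\le d(s)$. The inequality is strict because $\alpha$ is generic. So \eqref{eq:holo} holds.

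The formula
\begin{equation}\label{eq:b}
b(w,w')=\bigl\langle(x-U)^{-1}w,w'\bigr\rangle,\qquad w,w'\in W_0,
\end{equation}
descends to $V^0$, since $W_{-1}\perp W_0$. Its residue at $u_j$ is $\langle w,\varepsilon_j\rangle\langle w',\varepsilon_j\rangle$. At infinity it equals $\langle w,w'\rangle x^{-1}+O(x^{-2})$, and $\langle F_i,F_j\rangle=0$ when $\alpha_i+\alpha_j<0$. These two facts say that $b$ is a holomorphic form on $E^0$. For $k>0$ we put $E^k=(E^{-k})^*$. We extend $b$ by the duality pairing and $\phi$ by skew-symmetry. Every step is algebraic in $F$ and $G$-equivariant.

Now let $F$ come from a Hodge point. A sum $V$ of line bundles of nonnegative degree on $\PP^1$ has the canonical resolution
\[
0\to H^0(V(-\infty))\otimes\mathcal O(-\infty)\to H^0(V)\otimes\mathcal O\to V\to0,
\]
whose first map is $s\otimes f\mapsto s\otimes xf-xs\otimes f$. For the bundles $V^k$ of Lemma~\ref{lem:toflag}, the maps $\pi_k$ identify this resolution with \eqref{eq:resolution}. They identify the orbifold structures and the maps $y$ by construction. On $H^0(V^0)$, the original form and \eqref{eq:b} have the same polar parts and vanish at infinity, so they coincide. The part of positive degree is recovered by duality.
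\end{proof}

\section{Solving the flag condition}\label{sec:solve}

We first show that the solutions of \eqref{eq:flag} form a single family up to signs. We then find $A(\alpha)$ in this family.

\subsection{Connectedness of the set of solutions}

The smoothness argument in the next lemma is the usual one for Hessenberg varieties \cite{GKM}.

\begin{Lemma}\label{lem:hess}
For a generic spectrum $\alpha$, the variety $Z_\alpha$ is smooth and nonempty, and $G$ permutes its connected components transitively.
\end{Lemma}

\begin{proof}
Let $\p$ be the space of self-adjoint operators on $W$, and let $\p^\circ$ be the subset of those with distinct eigenvalues. The flags with $F_{n-i}=F_i^\perp$ form a projective variety $\mathcal B$ on which $\mathrm O(W)$ acts transitively. Put $\p_F=\{Y\in\p\mid YF(a)\subset F(a+1)\text{ for all }a\}$. The pairs $(Y,F)$ with $Y\in\p_F$ form a vector bundle $\widetilde Z$ over $\mathcal B$. The projection $\widetilde Z\to\p$ is proper, and its fiber over $U$ is $Z_\alpha$.

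The image of the differential of this projection at $(Y,F)$ contains $[\mathfrak{so}(W),Y]+\p_F$. Let $Y\in\p^\circ$, and let $Y'\in\p$ be orthogonal to this sum for the trace form. Then $Y'$ commutes with $Y$, so it is semisimple. On the other hand, the algebra $\mathfrak b$ of all operators preserving $F$ is closed under taking adjoints. Therefore $\mathfrak b\subset\mathfrak{so}(W)+\p_F$. So $Y'$ is orthogonal to $\mathfrak b$, and is nilpotent. Thus $Y'=0$. By Ehresmann's theorem, $\widetilde Z\to\p$ is a fiber bundle with smooth fibers over $\p^\circ$.

Let $\mathcal D$ be the space of monic complex polynomials of degree $n$ with distinct roots. The characteristic polynomial map $\p^\circ\to\mathcal D$ has local sections, and its fibers are single orbits of $\mathrm O(W)$. To $\delta\in\mathcal D$ attach the set of components of the fiber of $\widetilde Z$ over an operator with characteristic polynomial $\delta$, taken modulo the centralizer of that operator. These sets form a finite covering $\mathcal D'\to\mathcal D$. For any fixed $F$, the space $\mathcal D'$ is a continuous image of $\p_F\cap\p^\circ$. The latter is Zariski open in a vector space, so $\mathcal D'$ is connected.

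This covering has a continuous section. Take the space $\C[x]/(\delta)$ with the form $\sum\Res(fg\,dx/\delta)$, the operator of multiplication by $x$, and the flag $F_i=\{\deg f<i\}$. Then $F_{n-i}=F_i^\perp$ and $xF_i\subset F_{i+1}$. This implies the flag condition, because $\alpha_{i+1}<\alpha_i+1$. A connected covering with a section has one sheet.
\end{proof}

\subsection{The Toeplitz solution}

The next lemma is closely related to the formula for the local Hodge data of hypergeometric systems \cite{Fed}. We derive it from the flag condition.

\begin{Lemma}\label{lem:HORhodge}
If $\alpha$ is a spectrum with $\chi_\alpha=\chi$, then $A(\alpha)$ is a stable Hodge point with exponents $\alpha$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:toeplitz}, the representation $\rho_{A(\alpha)}$ is irreducible, and $\sigma\mapsto\Pi$ extends it to an orthogonal representation of $\pi_1(X')$. The characteristic polynomials $t^n-1$ of $\sigma$ and $p$ of $\gamma_1\sigma$ are coprime, since $\chi(1)\ne0$. By Levelt's theorem \cite[Theorem~3.5]{BeH}, a representation in which $\gamma_1$ acts by a reflection is determined up to isomorphism by these two polynomials. The action of $\C^*$ preserves local monodromies, so the corresponding Higgs bundle $E'$ on $X'$ is fixed. Its pullback $E$ is a Hodge point, whose grading and form come from $X'$.

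Let $R$ act on rational sections of $E$ by $R(f(x)s')=f(\zeta x)s'$, where $s'$ is a rational section of $E'$. Then
\[
R^n=1,\qquad Rx=\zeta xR,\qquad Ry=\zeta^{-1}yR,\qquad b(Rs,Rt)(x)=b(s,t)(\zeta x).
\]
Hence $R$ acts on $W$, preserves the flag, and satisfies $RU=\zeta UR$ and $\langle Rw,Rw'\rangle=\zeta^{-1}\langle w,w'\rangle$. It follows that $W$ has a basis $w_j=U^jw_0$, $j\in\Z/n$, with $Rw_j=\zeta^jw_j$. The flag is spanned by these vectors in some order, and $w_j$ pairs nontrivially only with $w_{-1-j}$.

Let $a_j$ be the least $a$ with $w_j\in F(a)$. The numbers $a_0,\dots,a_{n-1}$ are the exponents of $E$. The flag condition gives $a_{-1-j}=-a_j$ and $a_{j+1}<a_j+1$. Thus the sequence
\[
c_j=\bigl(j+\tfrac12-a_j\bigr)/n,\qquad j\in\Z,
\]
is strictly increasing, with $c_{j+n}=c_j+1$ and $c_{-1-j}=-c_j$. In particular, $0<c_0<\dots<c_{n-1}<1$.

Suppose that $a_j<\frac12$, and let $k\le0$ be the integer nearest to $a_j$. Then $w_j=\pi_k(s)$ with $d(s)=a_j-k-\frac12$ and $Rs=\zeta^{j-k}s$. So $x^{k-j}s$ is a section of $E'$, and its norm grows like $|z|^{-c_j}$. The local monodromy of $E'$ at infinity has the reciprocal characteristic polynomial $p$. Hence $e^{2\pi\ii c_j}$ is a root of $p$. By the symmetry $c_{-1-j}=-c_j$, this holds for all $j$. We have found all $n$ roots of $p$. Therefore $c_{j-1}=\beta_j$ for $1\le j\le n$, that is, $a_{j-1}=\alpha_j$.
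\end{proof}

\begin{Corollary}\label{cor:join}
Every Hodge point with exponents $\alpha$ lies in a connected set of Hodge points that contains $A(\alpha)$. Its energy equals that of $A(\alpha)$.
\end{Corollary}

\begin{proof}
Let $Z^\circ\subset Z_\alpha$ be the $G$-invariant Zariski open set on which $b$ is nondegenerate and $E(F)$ is semistable. Lemma~\ref{lem:fromflag} gives a $G$-invariant morphism $Z^\circ\to M_\chi$. Its image consists of Hodge points, since $E(F)$ is self-dual and graded. By Lemma~\ref{lem:hess}, this image is also the image of a Zariski open subset of one smooth connected variety, so it is connected. It contains the given point and $A(\alpha)$ by Lemmas~\ref{lem:toflag}, \ref{lem:fromflag} and~\ref{lem:HORhodge}. By \eqref{eq:resolution}, the degrees of the $E^k$ depend only on $\alpha$. The last claim now follows from Theorem~\ref{thm:NAH}(4).
\end{proof}

\section{Connected components of elliptic leaves}\label{sec:components}

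\subsection{The general case}

\begin{Theorem}\label{thm:connected}
Every eigenvalue stratum of $\U_n$ contains $A(\alpha)$ for some spectrum $\alpha$. The set $\U_n$ is path connected.
\end{Theorem}

\begin{Theorem}\label{thm:classification}
Let $\chi$ be simple. Then $\alpha\mapsto A(\alpha)$ induces a bijection from the reduced spectra with $\chi_\alpha=\chi$ to the eigenvalue strata of $\Lf_\chi$.
\end{Theorem}

We treat torsion polynomials first and then pass to the limit. We use the theorem of Bia{\l}ynicki-Birula \cite{BB} in the following form. Let $Z$ be a component of the fixed locus of $\C^*$ on a smooth quasi-projective variety. The points that tend to $Z$ as $t\to0$ form a locally closed subvariety. It is a bundle of affine spaces over $Z$, whose rank is the number of positive weights on a tangent space along $Z$. The same holds for $t\to\infty$ and negative weights.

By Lemma~\ref{lem:index} of Appendix~\ref{app:index}, the tangent space of $\Rc$ at $A(\alpha)$ has no negative weights if and only if $\alpha$ is reduced.

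\begin{Lemma}\label{lem:descent}
Let $\chi$ be torsion and $A\in\Rc$. There are a reduced spectrum $\alpha$ and a connected set $S\subset\Lb_\chi$ containing $A$ and $A(\alpha)$, such that every point of $S$ either equals $t\cdot A$ with $0<t\le1$ or has nilpotent Higgs field.
\end{Lemma}

\begin{proof}
The points $t\cdot A$ lie in $\Rc$ by Lemma~\ref{lem:R}. Their limit as $t\to0$ is a Hodge point. Corollary~\ref{cor:join} joins it to some $A(\alpha)$ through Hodge points. These lie in $\Lb_\chi$ and are nilpotent by Lemma~\ref{lem:hodge}.

Suppose that $\alpha$ is not reduced. Then there is a point $A'\in\Rc$, not fixed, with $t\cdot A'\to A(\alpha)$ as $t\to\infty$. The coefficients of the characteristic polynomial of its Higgs field scale by positive powers of $t$ and stay bounded. So they vanish, and the whole orbit is nilpotent. Its limit as $t\to0$ is a Hodge point, which we join to some $A(\alpha')$ as before. By Theorem~\ref{thm:NAH}(3) and Corollary~\ref{cor:join}, the energy of $A(\alpha')$ is strictly less than that of $A(\alpha)$. Only finitely many spectra have polynomial $\chi$, so the procedure stops at a reduced spectrum.
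\end{proof}

\begin{Lemma}\label{lem:unique}
Let $\chi$ be torsion. If $\alpha$ and $\alpha'$ are reduced, and $A(\alpha)$ and $A(\alpha')$ lie in one component of $\Lb_\chi$, then $\alpha=\alpha'$.
\end{Lemma}

\begin{proof}
By Corollary~\ref{cor:codim}, the two points lie in one connected component of $\Rc$, which is a smooth irreducible variety. Let $Z$ and $Z'$ be the components of its fixed locus that contain them. Neither has negative weights, so the sets attracted to $Z$ and to $Z'$ as $t\to0$ are both Zariski open. They must meet, and hence $Z=Z'$.

At a stable Hodge point, the grading operator is the unique traceless holomorphic endomorphism $\xi$ with $[\xi,\phi]=\phi$. It therefore varies continuously in a local family over $Z$. So the ranks of the $E^k$ and their isotropy representations at infinity are constant on $Z$. These data determine the exponents, and Lemma~\ref{lem:HORhodge} gives $\alpha=\alpha'$.
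\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Let $A\in\U_n$, and choose $A_\nu\to A$ as in Corollary~\ref{cor:approx}. Lemma~\ref{lem:descent} gives reduced spectra $\alpha^{(\nu)}$ and connected sets $S_\nu\subset\Lb_{\chi_{A_\nu}}$ containing $A_\nu$ and $A(\alpha^{(\nu)})$. By Lemma~\ref{lem:bound} of Appendix~\ref{app:bound}, all $S_\nu$ lie in one compact subset of $\A_n/G$. The set of spectra is compact as well.

After passing to a subsequence, $\alpha^{(\nu)}$ tends to a spectrum $\alpha$, and the closures of the $S_\nu$ converge in the Hausdorff metric. A Hausdorff limit of connected compact sets is connected. This limit lies in $\Lb_{\chi_A}$ and contains $A$ and $A(\alpha)$. This proves the first claim.

The components of a real algebraic set are path connected. So $A$ is joined inside its leaf to $DA(\alpha)D$ for some $D\in G$. The path $DA(t\alpha)D$, $0\le t\le1$, lies in $\U_n$ and joins this matrix to the identity.
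\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
For a generic spectrum, $\alpha_i+\alpha_j$ is an integer only when $i+j=n+1$, and it is then zero. So the numbers $I_m$ with $m\ge2$ are locally constant on generic spectra. If $\chi_A$ is simple, the limit $\alpha$ in the preceding proof is generic, and hence reduced. This proves surjectivity.

Suppose that $\alpha\ne\alpha'$ are reduced and that a path in $\Lf_\chi$ joins $A(\alpha)$ to $DA(\alpha')D$, where $D\in G$. For $\widetilde\chi$ near $\chi$, there are nearby spectra $\widetilde\alpha\ne\widetilde\alpha'$ with polynomial $\widetilde\chi$, and they are reduced. By Lemma~\ref{lem:dense}, the path is covered by finitely many charts in which $A\mapsto\chi_A$ is a projection with connected fibers. So $A(\widetilde\alpha)$ and $DA(\widetilde\alpha')D$ are joined in $\Lf_{\widetilde\chi}$ when $\widetilde\chi$ is close enough to $\chi$. Taking $\widetilde\chi$ torsion contradicts Lemma~\ref{lem:unique}.
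\end{proof}

\begin{Remark}
When $\chi$ has multiple roots, Theorem~\ref{thm:connected} bounds the number of strata by the number of spectra with $\chi_\alpha=\chi$. We do not determine which of these spectra share a stratum.
\end{Remark}

In the examples below, $\chi$ is simple. We write its nonreal roots as $-e^{\pm2\pi\ii t_j}$ with $0<t_1<t_2<\dots<\frac12$, and we record a spectrum by its positive entries.

\subsection{$n=3$ or $4$}

Here the sum of two entries of a generic spectrum is less than $2$, and every entry is less than $\frac32$. So every generic spectrum is reduced.

For $n=3$ the spectra are $(t_1)$ and $(1-t_1)$. The three entries of $A(-a,0,a)$ above the diagonal equal $1-2\cos\frac{\pi(1+2a)}3$. The first stratum thus lies in the convex body of $\U_3$, and the second lies in the four unbounded pieces. For $n=4$ there are four strata, with spectra
\[
(t_1,t_2),\qquad(t_1,1-t_2),\qquad(t_2,1-t_1),\qquad(t_2,1+t_1).
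\]

\subsection{$n=5$}

There are eight spectra $(a,b)$: the four listed for $n=4$, and
\[
(1-t_2,1-t_1),\qquad(1-t_2,1+t_1),\qquad(1-t_1,1+t_2),\qquad(1-t_1,2-t_2).
\]
By \eqref{eq:index}, a spectrum fails to be reduced exactly when $a+b>2$ and $b<\frac32$. This happens only for $(1-t_1,1+t_2)$, so there are seven strata.

\begin{Corollary}\label{cor:false}
Conjecture~{\rm\ref{con:BH}(b)} is false for every $n\ge5$.
\end{Corollary}

\begin{proof}
Take the spectrum with entries $\pm\frac65$, $\pm\frac9{10}$, and $n-4$ further distinct entries placed symmetrically in $(-\frac1{10},\frac1{10})$. It is generic and $I_2(\alpha)=1$. By Theorem~\ref{thm:classification}, the stratum of $A(\alpha)$ also contains $A(\alpha')$ for a reduced spectrum $\alpha'\ne\alpha$.
\end{proof}

\subsection{$n=6$}

A spectrum $(a,b,c)$ has $a=t_i$, $b\equiv\pm t_j$ and $c\equiv\pm t_k$ modulo $\Z$, where $(i,j,k)$ is a permutation of $(1,2,3)$. The permutation and the signs determine it, so there are $24$ spectra. A spectrum fails to be reduced exactly when either $c<\frac32$ and $b+c>2$, or $a+c>2$ and $b+c<3$. The solutions are listed in the table.
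\[
\begin{array}{c|c|c|c}
b&c&\text{condition}&\text{number}\\ \hline
1-t_j&1+t_k&j<k&3\\
1+t_j&1+t_k&j=1&2\\
1\pm t_j&2-t_k&j<k<i&2
\end{array}
\]
Thus there are $17$ strata.

\begin{Remark}
The choice of path also matters for Landau--Ginzburg models. The singularity $x^5+y^7+z^{11}$ has the $240$ centered spectral numbers $\frac a5+\frac b7+\frac c{11}-\frac32$, where $0<a<5$, $0<b<7$ and $0<c<11$. They are distinct modulo $\Z$ and less than $\frac32$, and the two largest have sum greater than $2$. So $I_2>0$. By Theorem~\ref{thm:classification}, a Stokes matrix of this singularity can be reached from the identity by a path $DA(t\alpha)D$ with $\alpha$ reduced, followed by a path with constant eigenvalues. Continuing the eigenvalues as $e^{2\pi\ii t\alpha_j}$ returns $\alpha$, which is not the spectrum of the singularity.
\end{Remark}

\appendix

\section{Dimension count at a Hodge point}\label{app:index}

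\begin{Lemma}\label{lem:index}
Let $(E,\phi)$ be a stable Hodge point with exponents $\alpha$. All weights of $\C^*$ on the tangent space of $\Rc$ at this point are even. For even $m\ge2$, the weight $-m$ has multiplicity $I_m(\alpha)$.
\end{Lemma}

\begin{proof}
Let $\g=\mathfrak{so}(E)\cong\Lambda^2E$, with graded pieces $\g^m$. The tangent space of the self-dual locus is the sum of the spaces
\[
T^m=\HH^1\bigl(\g^m\to\g^{m+1}\otimes K\bigr).
\]
The automorphism that acts by $t^k$ on $E^k$ conjugates $\phi$ to $t\phi$. Hence $\C^*$ acts on $T^m$ with weight $-m$. By Lemma~\ref{lem:R}, the tangent space of $\Rc$ is the sum of the $T^m$ with even $m$. Stability implies that $\HH^0$ and $\HH^2$ of these complexes vanish. By Serre duality,
\begin{equation}\label{eq:Tm}
\dim T^m=-\mathrm e(\g^m)-\mathrm e\bigl(\g^{-m-1}\bigr),\qquad \mathrm e=\dim H^0-\dim H^1.
\end{equation}
The Riemann--Roch formula on $X$ reads $\mathrm e=\deg+\rank-\sum(\text{weights})$. Here the weights are the vanishing orders, taken in $[0,1)$, of adapted local frames at the orbifold points.

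Write $\alpha_i=k_i+\theta_i$ with $k_i\in\Z$ and $|\theta_i|<\frac12$, and put $r_k=\rank E^k=\#\{i\mid k_i=k\}$. The weights of $E$ at infinity are $\frac12-\theta_i$. By \eqref{eq:resolution}, we have $\deg V^k=\#\{i\mid k_i<k\}$ for $k\le0$. Adding the weights at infinity, and subtracting $\frac n2$ when $k=0$, we get
\[
\deg E^k=D_k-\sum_{k_i=k}\theta_i,\qquad D_k=\frac12\sum_{i=1}^n\bigl(\sgn(k-k_i)-\sgn k\bigr).
\]
Both sides of the first formula are odd in $k$, so it holds for all $k$.

Let $m\ne0$. Let $\lambda_m^\pm$ be the number of pairs $i<j$ with $k_i+k_j=m$ and $\pm(\theta_i+\theta_j)>0$. Then $\lambda_m:=\lambda_m^++\lambda_m^-$ is the rank of $\g^m$. Put $\Delta_m=\sum_kr_{m-k}D_k$, and agree that $D_{m/2}=r_{m/2}=0$ for odd $m$. Then
\[
\deg\g^m=\Delta_m-D_{m/2}-\sum_{i<j,\ k_i+k_j=m}(\theta_i+\theta_j).
\]
At each $u_j$, the bundle $\g^m$ has the weight $\frac12$ with multiplicity $r_m$. At infinity, its weights are the fractional parts of the numbers $-\theta_i-\theta_j$. Therefore
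\[
\mathrm e(\g^m)=\Delta_m-D_{m/2}-\frac n2r_m+\lambda_m^-.
\]

Now let $m\ge2$ be even. Since $\Delta_{-m-1}=-\Delta_{m+1}$ and $\lambda^-_{-m-1}=\lambda^+_{m+1}$, formula \eqref{eq:Tm} becomes
\[
\dim T^m=\Delta_{m+1}-\Delta_m+\frac n2(r_m+r_{m+1})+D_{m/2}-\lambda_m^--\lambda_{m+1}^+.
\]
We have $D_{k+1}-D_k=\frac12(r_k+r_{k+1})-\frac n2(\delta_{k,0}+\delta_{k,-1})$ and $\sum_kr_kr_{l-k}=2\lambda_l+r_{l/2}$. It follows that
\[
\Delta_{m+1}-\Delta_m+\frac n2(r_m+r_{m+1})=\lambda_m+\lambda_{m+1}+\frac12r_{m/2}.
\]
Finally, $D_{m/2}+\frac12r_{m/2}=-\#\{i\mid k_i>m/2\}$. Thus
\[
\dim T^m=\lambda_m^++\lambda_{m+1}^--\#\{i\mid k_i>m/2\}=I_m(\alpha).\qedhere
\]
\end{proof}

\section{A bound independent of the order of the eigenvalues}\label{app:bound}

We use the local form of Simpson's main estimate (see \cite[Section~2]{S90} and \cite[Proposition~2.1]{Moc}). It concerns a harmonic bundle of rank $n$ on a disc, with Higgs field $y\,dx$. If the eigenvalues of $y$ are bounded by $c$, then on a smaller concentric disc $|y|_h$ is bounded by a constant depending only on $c$, $n$ and the two radii.

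\begin{Lemma}\label{lem:bound}
For every $c>0$ there is $c'>0$, depending only on $c$ and $n$, with the following property. Let $A\in\A_n$ have entries bounded by $c$, and let $\chi=\chi_A$ be torsion. Suppose that $A'\in\Lb_\chi$ either equals $t\cdot A$ with $0<t\le1$ or has nilpotent Higgs field. Then the entries of $A'$ are bounded by $c'$.
\end{Lemma}

\begin{proof}
All implied constants below depend only on $c$ and $n$, and not on $N$. The surface $X^\circ=\C\setminus\{u_1,\dots,u_n\}$ does not depend on $N$.

We first bound the energy of $A$ by constructing a comparison metric. A metric on the flat bundle is an equivariant map to the nonpositively curved space $\mathrm{GL}_n(\C)/\mathrm U(n)$, and its energy is conformally invariant. Identify a punctured neighborhood of infinity with the cylinder $[1,\infty)\times\R/\Z$, and let $C$ be the monodromy around it.

Choose a basis $v_1,\dots,v_n$, orthonormal for the standard metric $h_1$, in which $C$ is upper-triangular. Let $h_\tau$ be the metric for which the vectors $\tau^{-i}v_i$ are orthonormal. In the latter basis, $C$ is a unitary diagonal matrix plus $O(1/\tau)$. Hence both the speed of $\tau\mapsto h_\tau$ and the distance from $h_\tau$ to $C\cdot h_\tau$ are $O(1/\tau)$. Map the circle at height $\tau$ to the geodesic from $h_\tau$ to $C\cdot h_\tau$. By convexity of the distance function, the energy density is $O(1/\tau^2)$. So the energy on the cylinder is $O(1)$.

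To extend this metric over the orbifold point, we stop at a large height $\tau_0$. The orbit of $h_{\tau_0}$ under the finite group generated by $C$ has diameter $O(N/\tau_0)$. So there is a $C$-invariant metric within that distance of $h_{\tau_0}$. We move $h_\tau$ to it along a geodesic during $\tau_0\le\tau\le\tau_0+1$, and keep it constant afterwards. For $\tau_0\ge N$ this adds energy $O(1)$.

Near $u_j$ we use the constant invariant metric $h_1+s_j\cdot h_1$. On the remaining compact part of $X^\circ$ we interpolate by a fixed partition of unity. The transition matrices of the flat bundle are bounded there, so this part also has energy $O(1)$. By the minimizing property in Theorem~\ref{thm:NAH}(1), the Higgs field $\phi=y\,dx$ of $A$ satisfies $\|\phi\|_{L^2}=O(1)$.

The functions $\tr y^l$ are holomorphic on $X^\circ$. So $|\tr y^l|^{2/l}$ is subharmonic, and it is bounded by a constant times $|y|_h^2$. By the mean value inequality, the eigenvalues of $y$ are uniformly bounded on each compact subset of $X^\circ$. By hypothesis, the same bound holds for the Higgs field $\phi'$ of $A'$.

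The main estimate now bounds $|\phi'|_h$ along fixed loops in $X^\circ$ representing the elements $\gamma_i\gamma_j$. The flat connection differs from a unitary one by $\phi'+\phi'^*$. Hence the traces $\tr\rho_{A'}(\gamma_i\gamma_j)$ are $O(1)$, and \eqref{eq:coxeter} bounds the entries of $A'$.
\end{proof}

\end{document}
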